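\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of linear instability and nondegeneracy of ground states for Sobolev-critical scalar field equations at large frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of the scalar field equation with two focusing powers, the larger of which is Sobolev critical. We give short proofs of the three theorems of Akahori, Ibrahim and Kikuchi \cite{AIK}: at large frequencies the ground state is linearly unstable, it is nondegenerate, and its mass has negative derivative with respect to the frequency. The proofs cover all dimensions $d\ge3$. For the nondegeneracy, the resolvent estimates used so far in low dimensions are replaced by the truncation of a monotone function.
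\end{abstract}

\section{Introduction}

This paper is concerned with the ground states of
\begin{equation}\label{eq}
-\Delta u+\omega u=|u|^{p-1}u+|u|^{q-1}u\quad\text{in }\R^d,
\qquad q:=\frac{d+2}{d-2},
\end{equation}
where $d\ge3$ and $\omega>0$. We assume throughout that
\begin{equation}\label{range}
\max\{1,q-2\}<p<q,
\end{equation}
that is, $d=3$ and $3<p<5$, or $d\ge4$ and $1<p<\frac{d+2}{d-2}$. A solution $u$ gives a standing wave $e^{i\omega t}u$ of the Schr\"odinger equation
\[
i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi+|\psi|^{q-1}\psi=0 .
\]
The three properties proved below are the spectral information needed to describe the flow near such a wave (see \cite{AIKN,NS}).

Put $2^*:=q+1$, and define the action and the Nehari functional by
\begin{align*}
\mathcal S_\omega(u)&:=\frac12\|\nabla u\|_{L^2}^2+\frac\omega2\|u\|_{L^2}^2
-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac1{2^*}\|u\|_{L^{2^*}}^{2^*},\\
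\mathcal N_\omega(u)&:=\mathcal S_\omega'(u)u .
\end{align*}
A ground state is a nontrivial $H^1$ solution of \eqref{eq} with the smallest action. We also need the Talenti function
\[
W(x):=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2},\qquad -\Delta W=W^q .
\]
The only facts about ground states that our proofs take for granted are the following standard ones. See \cite{ASM,ZZ}, \cite[Appendix A]{AIIKN} and \cite[Proposition 1.1]{AM2} for (i), and \cite{BL,GNN} and \cite[Proposition 1.2]{AIIKN} for (ii).

\begin{proposition}\label{exist}
Assume \eqref{range} and let $\omega>0$.

\noindent{\rm(i)} The infimum
$m_\omega:=\inf\{\mathcal S_\omega(u):u\in H^1(\R^d)\setminus\{0\},\ \mathcal N_\omega(u)=0\}$
satisfies $m_\omega<\frac1d\|W\|_{L^{2^*}}^{2^*}$ and is attained by a solution of \eqref{eq}. Hence ground states exist, and each of them attains $m_\omega$.

\noindent{\rm(ii)} Up to a translation and a constant phase, every ground state is a positive radial $C^2$ function, strictly decreasing in $|x|$. It decays exponentially together with its gradient.
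\end{proposition}

The statements of the results use the following notation.

\noindent\textbullet~$\Phi_\omega$ is any positive radial ground state. The thresholds in the theorems depend only on $d$ and $p$.

\noindent\textbullet~$L^2_{real}(\R^d)$ is the space of complex-valued $L^2$ functions, regarded as a real Hilbert space with $\langle u,v\rangle:=\Re\int u\overline v$. The same bracket is used for the pairing of $H^{-1}$ with $H^1$.

\noindent\textbullet~The linearization at $\Phi_\omega$ is $\mathcal L_\omega u:=L_{\omega,+}\Re u+iL_{\omega,-}\Im u$ for $u\in H^2(\R^d)$, where
\[
L_{\omega,+}:=-\Delta+\omega-p\Phi_\omega^{p-1}-q\Phi_\omega^{q-1},\qquad
L_{\omega,-}:=-\Delta+\omega-\Phi_\omega^{p-1}-\Phi_\omega^{q-1}.
\]

The first result is the linear instability.

\begin{theorem}\label{T1}
Assume \eqref{range}. There is $\omega_1\ge0$ such that, for all $\omega>\omega_1$, the operator $-i\mathcal L_\omega$ in $L^2_{real}(\R^d)$ has a positive eigenvalue. If $p\ge1+\frac4d$, one can take $\omega_1=0$.
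\end{theorem}

This contains Theorem 1.1 of \cite{AIK}, in which $\omega$ is large and $p\ge2$ if $d=4$. As a negative direction we use the generator of the $L^2$-invariant scaling, which is familiar from the study of orbital instability (see \cite{Ohta,Fukuizumi,FO}). That such a direction produces an eigenvalue is classical \cite{Grillakis}. We prove it in Section \ref{S3} by a continuity argument of the kind used in \cite{RT}.

The second result, the nondegeneracy, is the main point of the paper.

\begin{theorem}\label{T2}
Assume \eqref{range}. There is $\omega_2>0$ such that, for all $\omega>\omega_2$, the only solution $v\in H^1_{\rm rad}(\R^d)$ of $L_{\omega,+}v=0$ is $v=0$.
\end{theorem}

The case $d\ge5$ was proved in \cite{AIIKN}, and the case $d=3$ is Theorem 1.2 of \cite{AIK}. Akahori and Murata \cite{AM2} pointed out a flaw in the proof of the latter, and gave a complete proof for $d=3,4$ which allows more general subcritical terms. The rescaled ground states converge to $W$, and the obstacle for $d=3,4$ is that $W\notin L^2$. Both \cite{AIK} and \cite{AM2} deal with it through the low-energy behavior of the resolvent of $-\Delta-qW^{q-1}$. For two subcritical powers, Song and Zou \cite{SZ} recently proved nondegeneracy at all frequencies, under restrictions on the exponents when $d\le4$.

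Our proof, given in Section \ref{S4}, starts from the same two identities as \cite{AIIKN,AIK}: Pohozaev's identity and its linearization. They say that, along a radial zero mode $v$, the integrals $\int\Phi_\omega^2$ and $\int\Phi_\omega^{p+1}$ have the same logarithmic derivative. These derivatives are multiples of weighted averages of $v/\Phi_\omega$, and this quotient is monotone, a fact also used in \cite{SZ}. The new step is to truncate the quotient. The equality then becomes an inequality between averages of a bounded function, in which we can pass to the limit at once. We need no decay estimate for $v$ and no rate of convergence to $W$.

The last result gives the sign that enters the criterion of Grillakis, Shatah and Strauss \cite{GSS}. It is proved in Section \ref{S5}.

\begin{theorem}\label{T3}
Assume \eqref{range} and put $\omega_3:=\max\{\omega_1,\omega_2\}$.

\noindent{\rm(i)} Let $\omega>\omega_3$. For $\lambda$ near $\omega$, equation \eqref{eq} with frequency $\lambda$ has exactly one real radial solution $u_\lambda$ near $\Phi_\omega$ in $H^1$. The map $\lambda\mapsto u_\lambda\in H^1$ is $C^1$, and $\frac d{d\lambda}\|u_\lambda\|_{L^2}^2<0$ at $\lambda=\omega$.

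\noindent{\rm(ii)} On every open interval $I\subset(\omega_3,\infty)$ on which $\Phi_\omega$ is unique, the map $\omega\mapsto\Phi_\omega\in H^1$ is $C^1$ and
\begin{equation}\label{slope}
\frac d{d\omega}\|\Phi_\omega\|_{L^2}^2<0 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{AIK} is \eqref{slope} for $d\ne4$ and large $\omega$. It is stated on a half-line on which $\Phi_\omega$ was already known to be unique (\cite{CG} for $d=3$ and \cite{AIIKN} for $d\ge5$; see also \cite{AM1} for $d=3,4$), so it is contained in {\rm(ii)}. Here uniqueness serves only to make $\omega\mapsto\Phi_\omega$ a function. It is not used in {\rm(i)} or in Theorems \ref{T1} and \ref{T2}.
\end{remark}

In the proofs we usually drop the subscript $\omega$, and functions are real-valued unless we say otherwise. Some further notation is needed.

\noindent\textbullet~Radial functions are also written as functions of $r=|x|$. The ball $\{|x|\le R\}$ is denoted by $B_R$, and integrals without a domain are over $\R^d$.

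\noindent\textbullet~We put $c:=\frac{q-p}{q-1}\in(0,1)$ and $V:=(p-1)\Phi^{p-1}+(q-1)\Phi^{q-1}>0$, so that $L_+=L_--V$.

\noindent\textbullet~As in \cite{AIIKN}, we rescale by $M:=\Phi(0)$:
\[
U(x):=M^{-1}\Phi(M^{-\frac2{d-2}}x),\qquad \alpha:=\omega M^{1-q},\qquad \beta:=M^{p-q}.
\]
Then $0<U\le U(0)=1$ and
\begin{equation}\label{eqU}
-\Delta U=f(U),\qquad f(t):=-\alpha t+\beta t^p+t^q .
\end{equation}

\section{Basic properties of ground states}\label{S2}

Since $\Phi$ is positive, it is smooth. By the radial equation, its derivatives of order at most three decay exponentially, so $x\cdot\nabla\Phi\in H^2$. From \eqref{eq} we obtain
\begin{equation}\label{ids}
L_-\Phi=0,\qquad L_+\Phi=-V\Phi,\qquad
L_+(x\cdot\nabla\Phi)=2(-\omega\Phi+\Phi^p+\Phi^q).
\end{equation}
We shall also use the formula
\begin{equation}\label{parts}
\int u^{s-1}\,x\cdot\nabla u=-\frac ds\int u^s ,
\end{equation}
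which holds for $u=\Phi$ and $s\ge2$, and for $u=W$ and $s>\frac d{d-2}$.

The first lemma is the well-known bound on the Morse index of a Nehari minimizer.

\begin{lemma}\label{morse}
Let $\xi,w\in H^1$ satisfy $\langle L_+\xi,\xi\rangle<0$ and $\langle L_+\xi,w\rangle=0$. Then $\langle L_+w,w\rangle\ge0$, with equality only if $L_+w=0$.
\end{lemma}

\begin{proof}
Since $\mathcal N'(\Phi)\Phi=-\int V\Phi^2\ne0$, the set $\{\mathcal N=0\}$ is a $C^1$ hypersurface near $\Phi$. The action is $C^2$ and $\mathcal S'(\Phi)=0$. Hence, along a curve $\Phi+t\eta+o(t)$ in this hypersurface, the action equals $m_\omega+\frac{t^2}2\langle L_+\eta,\eta\rangle+o(t^2)$. The form of $L_+$ is therefore nonnegative on a hyperplane, and cannot be negative definite on a two-dimensional space. This proves the inequality.

If equality holds, the Cauchy--Schwarz inequality for the nonnegative form on $\{\eta:\langle L_+\xi,\eta\rangle=0\}$ shows that $L_+w$ annihilates this hyperplane. It also annihilates $\xi$, so $L_+w=0$.
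\end{proof}

Next we compare $U$ with $W$, by a method that goes back to Atkinson and Peletier \cite{AP}.

\begin{lemma}\label{bubble}
For every $\omega>0$ we have $\alpha<\beta$, $U\le W$ and
\begin{equation}\label{poho}
\frac\alpha2\int U^2=\frac{c\beta}{p+1}\int U^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
H(r):=r^d(U')^2+(d-2)r^{d-1}UU'+\frac{d-2}d\,r^dUf(U)
\]
vanishes at $0$ and at infinity. By \eqref{eqU},
\[
H'=\frac{d-2}d\,r^dU'\big(Uf'(U)-qf(U)\big)
=-\frac4d\,r^dUU'\,\big(c\beta U^{p-1}-\alpha\big).
\]
Integrating by parts over $(0,\infty)$ gives \eqref{poho}, and then $\alpha<\beta$ because $U\le1$.

Since $c\beta U^{p-1}-\alpha$ is decreasing, $H$ first increases and then decreases. Thus $H\ge0$. For $y:=U^{-\frac2{d-2}}$, equation \eqref{eqU} gives
\[
\Big(\frac{y'}r\Big)'=\frac{2d}{(d-2)^2}\,r^{-d-1}U^{-\frac{2d-2}{d-2}}H\ge0,
\qquad \lim_{r\to0}\frac{y'}r=\frac{2f(1)}{d(d-2)} .
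\]
As $f(1)=1+\beta-\alpha>1$, we conclude that $y\ge1+\frac{r^2}{d(d-2)}$, which is $U\le W$.
\end{proof}

The inequality $\alpha<\beta$ reads $M^{p-1}>\omega$. In particular, $M\to\infty$ as $\omega\to\infty$. To describe this limit we introduce
\begin{equation}\label{Z}
Z:=W+\frac2{d-2}\,x\cdot\nabla W=\frac{d(d-2)-r^2}{d(d-2)+r^2}\,W,
\qquad -\Delta Z=qW^{q-1}Z .
\end{equation}

\begin{lemma}\label{limit}
Along any sequence of positive ground states with $M\to\infty$, the following hold.

\noindent{\rm(i)} $U\to W$ locally uniformly, and $\int U^s\to\int W^s$ for every $s>0$. The limit is finite exactly when $s>\frac d{d-2}$, which includes $s=p+1$.

\noindent{\rm(ii)} If $z$ is a radial $C^2$ solution of $-\Delta z=f'(U)z$ with $z(0)=1$, then $z\to Z$ locally uniformly.
\end{lemma}

\begin{proof}
We have $0<\alpha<\beta\to0$, so this is continuous dependence for the radial initial value problem. Indeed, a radial $C^2$ function $w$ with $w(0)=0$ satisfies $|w(r)|\le\int_0^rt|\Delta w(t)|\,dt$. By Gronwall's inequality,
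\begin{equation}\label{gronwall}
|\Delta w|\le K|w|+\varepsilon\ \text{ on }B_R
\quad\Longrightarrow\quad
|w|\le\varepsilon R^2e^{KR^2}\ \text{ on }B_R .
\end{equation}
Apply this first to $U-W$, with $K=q$ and $\varepsilon=\alpha+\beta$. Then apply it to $z-Z$, with $K=\alpha+p\beta+q$ and $\varepsilon=\sup_{B_R}|f'(U)-qW^{q-1}|$. The convergence of the integrals follows from $U\le W$ and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first find a negative direction of $L_+$ orthogonal to $\Phi$.

\begin{lemma}\label{scaling}
Let $\xi:=\frac d2\Phi+x\cdot\nabla\Phi$. There is $\omega_1\ge0$, with $\omega_1=0$ if $p\ge1+\frac4d$, such that
\[
\langle\xi,\Phi\rangle=0\quad\text{and}\quad\langle L_+\xi,\xi\rangle<0
\qquad\text{for all }\omega>\omega_1 .
\]
\end{lemma}

\begin{proof}
Put $a:=\frac{d(p-1)}2$. By \eqref{ids}, $L_+\xi=-2\omega\Phi-(a-2)\Phi^p-(q-1)\Phi^q$. Hence \eqref{parts} gives $\langle\xi,\Phi\rangle=0$ and
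\[
\langle L_+\xi,\xi\rangle=-\frac{a(a-2)}{p+1}\int\Phi^{p+1}-(q-1)\int\Phi^{2^*}.
\]
This is negative if $a\ge2$. For any $p$ in \eqref{range} it is negative when $\omega$ is large, because $\int\Phi^{p+1}=\beta\int U^{p+1}\to0$ and $\int\Phi^{2^*}=\int U^{2^*}\to\int W^{2^*}$ by Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $P$ be the orthogonal projection of $L^2(\R^d;\R)$ onto $X:=\{\Phi\}^\perp$. The essential spectrum of $L_-$ is $[\omega,\infty)$. Since $L_-\Phi=0$ and $\Phi>0$, zero is the lowest eigenvalue of $L_-$ and is simple. Thus $T:=L_-|_X$ is positive and has a bounded inverse. For $\mu\ge0$, consider the self-adjoint operator in $X$
\[
A_\mu:=PL_++\mu^2T^{-1}=(T+\mu^2T^{-1})-PV,\qquad D(A_\mu)=H^2\cap X .
\]
The function $e(\mu):=\inf\sigma(A_\mu)$ is continuous, and $e(0)<0$ by Lemma \ref{scaling}. From $T+\mu^2T^{-1}\ge2\mu$ we get $e(\mu)\ge2\mu-\|V\|_{L^\infty}$. Hence $e(\mu)=0$ for some $\mu>0$.

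Multiplication by $V$ is compact from $H^2$ to $L^2$, so Weyl's theorem gives $\sigma_{\rm ess}(A_\mu)\subset[2\mu,\infty)$. Therefore $A_\mu w=0$ for some nonzero $w\in H^2\cap X$. This means that $L_+w=-\mu^2T^{-1}w+\kappa\Phi$ with $\kappa\in\R$. In particular, $L_+w\in H^2$ and $L_-L_+w=-\mu^2w$. The nonzero complex-valued function $g:=w-\frac i\mu L_+w$ then satisfies
\[
-i\mathcal L_\omega g=-i(L_+w+i\mu w)=\mu g .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We need two lemmas. The first is the monotonicity mentioned in the introduction (compare \cite{SZ}). Note that an $H^1$ solution of $L_+v=0$ is smooth and belongs to $H^2$.

\begin{lemma}\label{monotone}
If $v\in H^1_{\rm rad}\setminus\{0\}$ and $L_+v=0$, then $v/\Phi$ is strictly monotone in $r$.
\end{lemma}

\begin{proof}
Suppose that $(v/\Phi)'(\rho)=0$ for some $\rho>0$, and put $b:=v(\rho)/\Phi(\rho)$. Then $w:=v-b\Phi$ satisfies $w(\rho)=w'(\rho)=0$. We have $b\ne0$, since otherwise $v\equiv0$ by uniqueness for the radial equation.

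Let $\Omega_1:=B_\rho$, $\Omega_2:=\R^d\setminus B_\rho$ and $w_j:=w\one_{\Omega_j}$. Then $w_j\in H^2$, and $L_+w_j=bV\Phi\one_{\Omega_j}$ by \eqref{ids}. Since $L_+w_j$ is orthogonal to $v$,
\[
\langle L_+w_j,w_j\rangle=\langle L_+w_j,v-b\Phi\rangle=-b^2\int_{\Omega_j}V\Phi^2<0
\qquad(j=1,2).
\]
But $\langle L_+w_1,w_2\rangle=0$, which contradicts Lemma \ref{morse}.
\end{proof}

For $s=2$ and $s=p+1$, define the linear functional
\[
E_s[k]:=s\,\frac{\int U^sk}{\int U^s}.
\]
It is the logarithmic derivative of $\int U^s$ in the direction $kU$. The second lemma says that $E_2$ gives more weight than $E_{p+1}$ to the exterior of a large ball.

\begin{lemma}\label{tail}
There is $R>0$ such that, for all sufficiently large $\omega$,
\[
E_{p+1}[\one_{\{|x|>\rho\}}]\le E_2[\one_{\{|x|>\rho\}}]\qquad\text{for every }\rho\ge R .
\]
\end{lemma}

\begin{proof}
The left-hand side divided by the right-hand side equals
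\[
\frac{p+1}2\cdot\frac{\theta\int U^2}{\int U^{p+1}},
\qquad\text{where}\quad
\theta:=\frac{\int_{|x|>\rho}U^{p+1}}{\int_{|x|>\rho}U^2}.
\]
From $U\le W$ we get $\theta\le W(\rho)^{p-1}$, and hence
\[
\theta\int U^2=\theta\int_{B_\rho}U^2+\int_{|x|>\rho}U^{p+1}
\le\int W^2\min\{W,W(\rho)\}^{p-1}.
\]
The last integral does not depend on $\omega$. It tends to $0$ as $\rho\to\infty$ by dominated convergence, since $W^{p+1}\in L^1$. On the other hand, $\int U^{p+1}\ge\frac12\int W^{p+1}$ for large $\omega$ by Lemma \ref{limit}. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that, along a sequence $\omega\to\infty$, there are ground states $\Phi$ and nonzero real functions $v\in H^1_{\rm rad}$ with $L_+v=0$. By \eqref{gronwall} with $\varepsilon=0$ we have $v(0)\ne0$, so we may take $v(0)=1$. Put
\[
z(x):=v(M^{-\frac2{d-2}}x),\qquad h:=\frac zU .
\]
Then $-\Delta z=f'(U)z$ and $h(0)=1$. By Lemma \ref{limit} and \eqref{Z},
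\begin{equation}\label{hlim}
h\to h_\infty:=\frac{d(d-2)-r^2}{d(d-2)+r^2}\qquad\text{locally uniformly}.
\end{equation}
The function $h_\infty$ decreases strictly from $1$ to $-1$. Hence, for large $\omega$, we have $-1<h(R)<1$, where $R$ is given by Lemma \ref{tail}. In particular, $h$ is strictly decreasing by Lemma \ref{monotone}.

By \eqref{ids}, $L_+(\frac{d-2}2\Phi+x\cdot\nabla\Phi)=2(c\Phi^p-\omega\Phi)$. This function is orthogonal to $v$, which after rescaling means that $\alpha\int U^2h=c\beta\int U^{p+1}h$. Dividing by \eqref{poho}, we obtain
\begin{equation}\label{equal}
E_{p+1}[h]=E_2[h].
\end{equation}

Now truncate $h$ by setting $k:=\max\{h,-1\}$. Then
\[
k-h=\int_1^\infty\one_{\{h<-t\}}\,dt .
\]
For $t\ge1$, the set $\{h<-t\}$ is either empty or equal to $\{|x|>\rho\}$ for some $\rho>R$. Lemma \ref{tail} and Tonelli's theorem therefore give $E_{p+1}[k-h]\le E_2[k-h]$. All terms are finite, since $U^2h=Uz\in L^1$. Adding \eqref{equal}, we find that
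\begin{equation}\label{key}
E_{p+1}[k]\le E_2[k].
\end{equation}

It remains to let $\omega\to\infty$. We have $|k|\le1$ and $U\le W$, and $k\to h_\infty$ pointwise by \eqref{hlim}. By dominated convergence and \eqref{parts},
\begin{equation}\label{Elim}
E_s[k]\to s\,\frac{\int W^{s-1}Z}{\int W^s}=s-2^*\qquad\text{if }s>\frac d{d-2}.
\end{equation}
This always applies to $s=p+1$. If $d\ge5$, it applies to $s=2$ as well, and \eqref{key} yields $p\le1$, contrary to \eqref{range}.

If $d=3$ or $4$, then $\int U^2\to\infty$ by Lemma \ref{limit}. For each fixed $\rho>0$ we have $k\le k(\rho)+2\cdot\one_{B_\rho}$, and thus
\[
E_2[k]\le2k(\rho)+\frac{4|B_\rho|}{\int U^2}\to2h_\infty(\rho).
\]
Letting $\rho\to\infty$ gives $\limsup E_2[k]\le-2$. Now \eqref{key} and \eqref{Elim} yield $p+1-2^*\le-2$. This is $p\le q-2$, again contrary to \eqref{range}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

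The sign comes from Lemmas \ref{morse} and \ref{scaling}, by the linear algebra underlying \cite{GSS}. Theorem \ref{T2} is needed only to construct the curve.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The operator $\mathcal S_\omega''(\Phi)=L_+\colon H^1_{\rm rad}\to H^{-1}_{\rm rad}$ is a compact perturbation of the isomorphism $-\Delta+\omega$. It is injective by Theorem \ref{T2}, hence invertible. The implicit function theorem, applied to $\mathcal S_\lambda'(u)=0$, gives the locally unique $C^1$ curve $u_\lambda$.

The derivative $\phi:=\partial_\lambda u_\lambda|_{\lambda=\omega}$ solves $L_+\phi=-\Phi\ne0$. With $\xi$ as in Lemma \ref{scaling}, we have $\langle L_+\xi,\xi\rangle<0$ and $\langle L_+\xi,\phi\rangle=-\langle\xi,\Phi\rangle=0$. Lemma \ref{morse} now gives $\langle L_+\phi,\phi\rangle>0$, and therefore
\[
\frac d{d\lambda}\|u_\lambda\|_{L^2}^2\Big|_{\lambda=\omega}
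=2\langle\Phi,\phi\rangle=-2\langle L_+\phi,\phi\rangle<0 .
\]

(ii) It suffices to show that $\omega\mapsto\Phi_\omega\in H^1$ is continuous on $I$, for then it coincides locally with the curve in (i). Let $\lambda_n\to\omega$ in $I$ and write $\Phi_n:=\Phi_{\lambda_n}$. Since $\mathcal N_{\lambda_n}(\Phi_n)=0$,
\[
\frac{p-1}{2(p+1)}\int\Phi_n^{p+1}+\frac1d\int\Phi_n^{2^*}
=m_{\lambda_n}\le\max_{t>0}\mathcal S_{\lambda_n}(t\Phi_\omega)
\to m_\omega<\frac1d\int W^{2^*}.
\]
The $L^{2^*}$ norm is invariant under our rescaling, so Lemma \ref{limit} shows that $\|\Phi_n\|_{L^\infty}$ is bounded. Using $\mathcal N_{\lambda_n}(\Phi_n)=0$ again, we see that $\|\Phi_n\|_{H^1}$ is bounded and, by Sobolev's inequality, bounded away from zero.

The embedding $H^1_{\rm rad}\subset L^s$ is compact for $2<s<2^*$ \cite{Strauss}. Together with the $L^\infty$ bound, this gives a subsequence converging in $L^s$ for all $2<s<\infty$. Along it, $\Phi_n=(-\Delta+\lambda_n)^{-1}(\Phi_n^p+\Phi_n^q)$ converges in $H^1$. The limit is a nontrivial nonnegative radial solution of \eqref{eq} with action at most $m_\omega$, so it equals $\Phi_\omega$. Since the sequence $\lambda_n$ was arbitrary, the continuity follows.
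\end{proof}

\end{document}
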